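\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Energy spectrum of self-localized polariton condensates in periodic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all energies at which a non-resonantly pumped polariton condensate has a localized steady state in a one- or two-dimensional periodic potential. For the full open-dissipative model, with no small parameter, we prove that these energies form exactly a half-line. It starts above the bottom of the linear spectrum, at a distance fixed by the material constants, and passes through all higher bands and gaps. A Gaussian spot of fixed size and position reaches all sufficiently high energies outside a discrete set, and for wide spots this range approaches the whole half-line. In one dimension we also obtain the localization length of every state from a single formula valid in bands and gaps.
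\end{abstract}
\maketitle

{\em Introduction. --} A condensate of repulsive atoms in an optical lattice localizes by placing its chemical potential in a gap of the Bloch spectrum, where linear waves cannot propagate \cite{eiermann}. The band structure thus dictates the energies available to localized matter waves.

Exciton-polariton condensates in microcavities \cite{kasprzak} can also be placed in lattices \cite{lai}, and localized gap states have been observed in modulated wires \cite{tanese} and in square lattices \cite{cerda}. Polaritons, however, decay and must be replenished. The balance of pumping and decay confines them even in the absence of a trap \cite{wcc,untrapped}. Ostrovskaya {\em et al.} \cite{source} solved the open-dissipative model numerically for selected sinusoidal lattices and Gaussian pumps. They found localized states in bands as well as in gaps, and attributed them to an effective potential created by the polariton flow.

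Later theory treated condensation into gap defect states in the tight-binding and effective-mass approximations \cite{teklu}, and computed nonlinear states by expanding them in non-Hermitian linear modes \cite{ge}. Rigorous results include the existence of steady states of a related equation in a harmonic trap with weak pumping and damping \cite{him}, and the analysis of the time-dependent reservoir model on a circle \cite{antonelli}. These works do not determine which energies a localized condensate can have in a lattice.

In this work, we answer this question for every bounded periodic potential in 1D and 2D. A topological count reduces the nonlinear problem to finding a linear mode with a complex pump strength, and a singularity of the density of states forces such a mode to exist. The linear modes are those of Refs.~\cite{ge,salt}. The count is a form of the equivariant degree \cite{ize}. The use of spectral singularities to produce complex eigenvalues is due to Sj\"ostrand \cite{sjostrand}, and was applied to resonances of perturbed lattices in Ref.~\cite{dimassi}.

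{\em Model. --} We use the condensate--reservoir model \cite{wc} in the dimensionless form of Ref.~\cite{source}:
\begin{align}
i\partial_t\Psi&=\Big[H+g_c|\Psi|^2+g_Rn_R+\frac i2(Rn_R-\gamma_c)\Big]\Psi,\nonumber\\
\partial_tn_R&=-(\gamma_R+R|\Psi|^2)n_R+P(\vec r).\label{model}
\end{align}
Here $H=-\nabla^2/2+V_L$ acts in dimension $d=1$ or $2$, the potential $V_L$ is real, bounded and periodic, and $E_0$ is the bottom of the spectrum of $H$. The interaction strengths $g_c,g_R$, the scattering rate $R$ and the decay rates $\gamma_c,\gamma_R$ are arbitrary positive numbers. A Gaussian pump is $P=P_0\,p$ with $p=\exp(-\sigma^2|\vec r-\vec r_0|^2)$. Its centre $\vec r_0$ may be on or off site, and we take it as the origin.

A {\em localized state} of energy $E$ is a solution $\Psi=\psi e^{-iEt}$ with stationary $n_R$ and nonzero $\psi$ in the Sobolev space $H^2(\mathbb R^d)$. Our main result involves the critical energy
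\be
E_c=E_0+g_R\gamma_c/R .\label{Ec}
\ee

{\bf Theorem.} {\em (A) The energies of the localized states sustained by Gaussian pumps form exactly the half-line $E>E_c$. No bounded pump $P\ge0$ of any shape sustains a localized state with $E\le E_c$.

(B) For every $\sigma>0$ there is a finite $E_*(\sigma)$, with $E_*(\sigma)\to E_c$ as $\sigma\to0$, that has the following property. For any position of the spot, every $E>E_*(\sigma)$ outside a discrete set is the energy of a localized state at some pump intensity $P_0$.

(C) For a fixed Gaussian spot, all localized states decay exponentially, and their energies tend to infinity as $P_0\to\infty$. In 1D the decay rate is given exactly by Eq.~(\ref{kappa}) below.}

To prove it, we eliminate $n_R=P/(\gamma_R+R|\psi|^2)$ and measure $|\psi|^2$ in units of $\gamma_R/R$. With $\rho=|\psi|^2$, this gives
\be
\Big(H-z+g\rho+\frac{\mu p}{1+\rho}\Big)\psi=0,\label{nl}
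\ee
where $z=E+i\eta$, $\eta=\gamma_c/2$, $g=g_c\gamma_R/R$, and $\mu=(g_R+iR/2)P_0/\gamma_R$. Physical pumps lie on the ray
\[
\arg\mu=\theta\equiv\arctan(R/2g_R)\in(0,\pi/2),
\]
and $E_c=E_0+\eta\cot\theta$. We shall let $\mu$ leave this ray, and shall also use the linear equation
\be
(H-z+\mu p)\psi=0.\label{lin}
\ee

{\em Balance of gain and loss. --} Both equations have the form $(H-z+U+e^{i\varphi}W)\psi=0$, with $\varphi=\arg\mu$, $U\ge0$ and $0\le W\le|\mu|p$. Multiplying by $\bar\psi$ and writing $N=\int\rho$, we find
\begin{align}
\sin\varphi\int W\rho&=\eta N,\nonumber\\
\langle\psi,H\psi\rangle+\int U\rho+\cos\varphi\int W\rho&=EN.\label{bal}
\end{align}
Hence any nonzero solution satisfies
\be
\im\mu\ge\eta,\qquad E\ge E_0+\eta\cot\varphi .\label{nec}
\ee
For Eq.~(\ref{nl}) the second inequality is strict, since $\int U\rho>0$. It does not involve the pump profile, so this proves the non-existence statement in (A). Physically, the reservoir that compensates the loss always contributes the same mean blueshift $g_R\gamma_c/R$.

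We next derive bounds for nonzero solutions of Eq.~(\ref{nl}) with $0<\varphi\le\theta$, and of Eq.~(\ref{lin}) with $0<\varphi\le2\theta$. We call these solutions {\em admissible}. Throughout this section $E$ lies in a bounded interval, and constants are independent of the pump unless stated otherwise.

We use the second of Eqs.~(\ref{bal}) when $\varphi\le\theta$, and both of them when $\theta<\varphi\le2\theta$. This gives
\be
\|\nabla\psi\|^2+\int W\rho\le CN.\label{h1}
\ee
For Eq.~(\ref{nl}), choose $M>0$ with $gM\ge E-\inf V_L$, multiply by $(\rho-M)_+\bar\psi$, and take the real part. All terms are non-negative, and the potential term is positive where $\rho>M$. Hence $\rho\le M$, and $W\ge|\mu|p/(1+M)$ for all admissible solutions.

Now multiply by $w^2\bar\psi$ with $w=e^{\delta\min(r,L)}$. Put $I=\int w^2\rho$, $J=\int w^2|\nabla\psi|^2$ and $S=\int w^2W\rho$. The imaginary and real parts give
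\[
\eta I\le S+\delta\sqrt{IJ},\qquad J/2\le CI+S+\delta\sqrt{IJ}.
\]
For small $\delta>0$ these imply $I+J\le CS$. Letting $L\to\infty$, we obtain
\be
\int e^{2\delta r}(\rho+|\nabla\psi|^2)\le C\int e^{2\delta r}W\rho .\label{agmon}
\ee

The last bound shows that a very strong pump expels the condensate and cannot feed it. Define the radius $b$ by $|\mu|p(b)=\eta/2$.

{\bf Lemma 1.} {\em For any $b_0>0$, there is no sequence of admissible solutions with $b\ge b_0$ and $\sigma^2b\to\infty$.}

{\em Proof.} Divide $\psi$ by $\sqrt N$, keeping $U$ and $W$ fixed, so that $\int\rho=1$. Put $t=r-b$ and fix a small $\ell>0$. For $t<-\ell$ we have $W\ge ce^{\sigma^2b\ell}$, so Eq.~(\ref{h1}) gives $\int_{t<-\ell}\rho\to0$.

Multiply $\psi$ by a cutoff that rises from $0$ at $t=-2\ell$ to $1$ at $t=-\ell$. The $H^1$ norm of the product is at most $C+o(1)$. Hardy's inequality in the radial variable then gives
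\[
\int_{-\ell<t<b_0}\frac{\rho}{(t+2\ell)^2}\le C+o(1),
\]
with $C$ independent of $\ell$. In particular, the layer $-\ell<t<\sqrt\ell$ carries a mass of at most $C\ell+o(1)$.

Let $\chi=2\ln(t/\ell)/\ln(1/\ell)$ for $\ell<t<\sqrt\ell$, with $\chi=0$ below and $\chi=1$ above this layer. Multiply the equation by $\chi\bar\psi$ and take the imaginary part. Since $W\le\eta/2$ for $t>0$,
\[
\eta\int\chi\rho\le\int|\nabla\chi||\psi||\nabla\psi|\le\frac{C+o(1)}{\ln(1/\ell)} .
\]
Adding the three regions gives $1\le C\ell+C/\ln(1/\ell)+o(1)$, which is false for small $\ell$. $\square$

Let $\sigma$ lie in a compact subset of $(0,\infty)$. Lemma 1 gives a constant $\Lambda$ such that all admissible solutions have $|\mu|<\Lambda$. The right-hand side of Eq.~(\ref{agmon}) is then at most $CN$. For Eq.~(\ref{nl}) we also have $\eta N\le|\mu|\int p$, because $\rho/(1+\rho)<1$. Thus
\be
|\mu|<\Lambda,\qquad \|e^{\delta r}\psi\|_{H^1}\le C.\label{apriori}
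\ee
Bounded energy therefore implies bounded $P_0$ and exponential decay. This proves the first sentence of (C).

{\em Linear modes. --} We call $\mu$ a {\em pump eigenvalue} if Eq.~(\ref{lin}) has a nonzero solution. Equivalently, $-1/\mu$ is an eigenvalue of the compact operator
\[
K=p^{1/2}(H-z)^{-1}p^{1/2},
\]
which is analytic in $E$ and $\sigma$. By Eq.~(\ref{nec}), pump eigenvalues lie in the upper half-plane. One on the physical ray is a linear threshold mode, and we shall need to avoid this case.

Call the parameters {\em exceptional} if two pump eigenvalues are mirror images in the physical ray. The two may coincide, so this includes all threshold modes. The arguments of such a pair add up to $2\theta$. Hence both have modulus less than $\Lambda$, and one has argument at most $\theta$.

{\bf Lemma 2.} {\em Let $\tau$ be either $E$ or $\sigma$, with the other parameters fixed. Then the exceptional values of $\tau$ are either discrete or exhaust its range.}

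{\em Proof.} Near a given $\tau$, choose $\Lambda'>\Lambda$ so that no pump eigenvalue has modulus $\Lambda'$. Form the polynomial $Q(\lambda)=\prod_j(\lambda-e^{-i\theta}\mu_j)$ over the pump eigenvalues with $|\mu_j|<\Lambda'$, counted with multiplicity. Its coefficients are analytic in $\tau$. The value $\tau$ is exceptional exactly when $Q$ shares a root with the polynomial having the conjugate coefficients, that is, when their resultant vanishes. The exceptional set is thus locally the zero set of a real-analytic function, and the range of $\tau$ is connected. $\square$

For $E<E_c$, Eq.~(\ref{nec}) excludes pump eigenvalues with $\arg\mu\le\theta$. The exceptional energies of any fixed spot are therefore discrete.

{\em Nonlinear states. --} Gain saturation lowers the effective gain. This suggests that a mode which needs less gain than the physical ray supplies should continue to a physical state of finite amplitude. The following criterion makes this precise.

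{\bf Lemma 3.} {\em Suppose that the parameters are not exceptional, and that some pump eigenvalue has $0<\arg\mu<\theta$. Then a localized state of energy $E$ exists for some $P_0>0$.}

{\em Proof.} Let $X$ be the complex Hilbert space with norm $\|e^{\delta\sqrt{1+r^2}}u\|_{H^1}$. Conjugation by the weight changes $H$ by a first-order operator of size $O(\delta)$. Hence, for small $\delta$, $(H-z)^{-1}$ is bounded from weighted $L^2$ to weighted $H^2$ \cite{ct}. Put $\psi=su$ with $\|u\|_X=1$ and $s\ge0$, and consider $u+T(\mu,s,u)=0$, where
\[
T=(H-z)^{-1}\Big(gs^2|u|^2+\frac{\mu p}{1+s^2|u|^2}\Big)u .
\]
This is Eq.~(\ref{nl}) for $s>0$ and Eq.~(\ref{lin}) for $s=0$. The map $T$ is continuous and compact in $X$. Indeed, $H^1$ embeds compactly in $L^6$ on bounded sets, and the factors $p$ and $|u|^2$ supply additional decay at infinity.

Let $\Omega=\{0<\arg\mu<\theta,\ |\mu|<\Lambda\}$, and suppose that there is no localized state of energy $E$. Then no solution has $\mu\in\partial\Omega$, for any $s\ge0$. The real segment is excluded by Eq.~(\ref{nec}), the arc by Lemma 1, and the physical ray by our assumptions. By Eq.~(\ref{apriori}), for a large $s_1$ there is also no solution with $s=s_1$ and $\mu\in\bar\Omega$.

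Let $\Pi_n$ be orthogonal projections onto $n$-dimensional subspaces $X_n$, converging strongly to the identity. By compactness, the same exclusions hold for $u+\Pi_nT=0$, with $u\in X_n$ and $0\le s\le s_1$, once $n$ is large.

The map $u+\Pi_nT$ commutes with global phase rotations. For each $s$ it therefore defines a section of a complex vector bundle of rank $n$ over $\bar\Omega\times\mathbb{CP}^{n-1}$, whose complex dimension is also $n$. The section has no zeros on the boundary. Its Euler number, the signed count of zeros after a generic perturbation, is consequently independent of $s$. At $s=s_1$ this number is zero.

At $s=0$ the section is $(1+\mu A_n)u$, where $A_n=\Pi_n(H-z)^{-1}p\,\Pi_n$ converges in norm to $(H-z)^{-1}p$. For large $n$, $\det(1+\mu A_n)$ thus has a zero in $\Omega$. Perturb $A_n$ slightly so that its eigenvalues are simple. The zeros of the section are then nondegenerate, and each counts $+1$ because the section is holomorphic. The Euler number is therefore positive, a contradiction. $\square$

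{\em Density of states. --} It remains to find a pump eigenvalue in the sector $0<\arg\mu<\theta$. We detect it through a quantity that involves only self-adjoint operators. For real $\mu\ge0$, define
\be
F(\mu)=\eta\,\|p^{1/2}(H+\mu p-z)^{-1}\|_2^2,\label{F}
\ee
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. Up to a factor $\pi$, this is the lifetime-broadened local density of states of $H+\mu p$, integrated against the pump.

For self-adjoint $A$ and bounded real $V$, the resolvent identity gives
\be
\|B(A+V-z)^{-1}\|_2\le\Big(1+\frac{\|V\|}{\eta}\Big)\|B(A-z)^{-1}\|_2 .\label{comp}
\ee
Taking $A=-\nabla^2/2$ and evaluating the free norm in momentum space, we find
\be
F(0)\le C\sigma^{-d}(1+|E|)^{d/2-1}.\label{F0}
\ee

{\bf Lemma 4.} {\em If no pump eigenvalue has $0<\arg\mu<\theta$, then $F$ extends analytically to $|\arg\mu|<\theta$, and}
\be
|F(\mu)|\le\frac{4F(0)}{\sin^2(\theta-|\arg\mu|)}.\label{Fb}
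\ee

{\em Proof.} The operator $\im K=(K-K^*)/2i$ is non-negative and has trace $F(0)$. Since $p^{1/2}(H+\mu p-z)^{-1}p^{1/2}=K(1+\mu K)^{-1}$, for real $\mu$ we have
\begin{align*}
F(\mu)&=\tr\im[K(1+\mu K)^{-1}]\\
&=\tr[(1+\mu K^*)^{-1}(\im K)(1+\mu K)^{-1}].
\end{align*}
Replace $K$ by its compressions $K_n$ to an exhausting sequence of finite-dimensional subspaces. Then $K_n\to K$ in norm and $\im K_n\to\im K$ in trace norm, so $F_n(\mu)\to F(\mu)$ for $\mu\ge0$. Writing the nonzero eigenvalues of $K_n$ as $-1/\mu_j$, with $\im\mu_j\ge0$, we have
\[
F_n(\mu)=\sum_j\frac{\im\mu_j}{(\mu-\mu_j)(\mu-\bar\mu_j)} .
\]
Fix $\theta'<\theta$ and $L>0$. For large $n$, each $\mu_j$ has either $|\mu_j|>L$ or $\arg\mu_j>\theta'$. If $|\mu|\le L/2$ and $|\arg\mu|<\theta'$, each factor in the denominator then has modulus at least $\frac12|\mu_j|\sin(\theta'-|\arg\mu|)$. Hence $F_n$ obeys Eq.~(\ref{Fb}) with $\theta'$ in place of $\theta$. Vitali's theorem, followed by $L\to\infty$ and $\theta'\to\theta$, completes the proof. $\square$

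We now show that this analyticity is impossible for wide spots and at high energies.

{\em Wide excitation. --} Under a wide spot the lattice is locally shifted in energy, and the obstruction comes from its lowest band edge.

{\bf Lemma 5.} {\em Along any sequence of parameters with $\sigma\to0$ and with energies tending to $E>E_c$, there is eventually a pump eigenvalue with $0<\arg\mu<\theta$. The positions of the spots are arbitrary.}

{\em Proof.} Suppose that this fails along a subsequence. Write Eq.~(\ref{F}) as
\[
F(\mu)=\eta\int p(\vec r)\,\|(H+\mu p-z)^{-1}\delta_{\vec r}\|^2\,d\vec r .
\]
At each $\vec r$, replace the potential $\mu p$ by the constant $\mu p(\vec r)$. The difference at $\vec r\,'$ is at most $\mu\sigma|\vec r\,'-\vec r|$. The Green's function of $H$ is bounded in an exponentially weighted $L^2$ norm, by the dual of the resolvent bound used in Lemma 3. The resolvent identity therefore shows that, at fixed $\mu$, the replacement changes the squared norm by $O(\sigma)$, uniformly in $\vec r$. Averaging over the lattice cells, we obtain
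\be
\sigma^dF(\mu)\to f_d(\mu)=\int e^{-y^2}D(E-\mu e^{-y^2})\,d^dy.\label{wide}
\ee
Here $D(\epsilon)=\im\mathcal G(\epsilon+i\eta)$, and
\[
\mathcal G(\zeta)=\int\Big(\frac1{\epsilon-\zeta}-\frac{\epsilon}{1+\epsilon^2}\Big)d\mathcal N(\epsilon)
\]
is the Stieltjes transform of the density-of-states measure $d\mathcal N$ of $H$.

By Eqs.~(\ref{F0}) and (\ref{Fb}), $f_d$ is analytic in $|\arg\mu|<\theta$ and bounded in each smaller sector. Since $f_2(\mu)=\int e^{-y^2}f_1(\mu e^{-y^2})\,dy$ for the same function $D$, the same is true of $f_2$ in either dimension. In polar coordinates, $f_2(\mu)=\pi\int_0^1D(E-\mu t)\,dt$, so that
\[
\frac{d(\mu f_2)}{d\mu}=\pi D(E-\mu)=\frac{\pi}{2i}\big[\mathcal G(z-\mu)-\mathcal G(\bar z-\mu)\big].
\]
The term $\mathcal G(\bar z-\mu)$ is analytic for $\im\mu>0$. Hence $\mathcal G(z-\mu)$ continues analytically from $\im\mu<\eta$ to the whole sector $0<\arg\mu<\theta$.

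This sector contains the point $\mu=z-E_0$ precisely because $E>E_0+\eta\cot\theta$. Thus $\mathcal G$ continues from the upper half-plane through a neighbourhood of $E_0$. Its imaginary part on the real axis vanishes to the left of $E_0$, and by analyticity it vanishes on both sides. Stieltjes inversion shows that $d\mathcal N$ has no weight near $E_0$. This is impossible, since $E_0$ belongs to the spectrum. $\square$

{\em High energies. --} For a spot of fixed size, the obstruction appears when the top of the barrier $\mu p$ crosses the energy $E$.

{\bf Lemma 6.} {\em Along any sequence of parameters with $E\to\infty$ and bounded $\sigma$, there is eventually a pump eigenvalue with $0<\arg\mu<\theta$. The positions of the spots are arbitrary.}

{\em Proof.} We use Krein's spectral shift function $\xi(\epsilon)\ge0$ \cite{yafaev}. It is defined for semibounded operators $A\le A'$ whose resolvents differ by a trace-class operator. It is additive along chains of operators, is at most the rank of the resolvent difference, and equals the difference of the counting functions when the spectra are discrete. Put
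\[
\Theta(A,A')=\int\xi(\epsilon)\mathcal L(\epsilon)\,d\epsilon,\quad \mathcal L(\epsilon)=\frac{\eta}{(\epsilon-E)^2+\eta^2}.
\]
The Birman--Solomyak formula \cite{bs} reads
\be
\frac{d}{dt}\Theta(A,A+tB^*B)=\eta\|B(A+tB^*B-z)^{-1}\|_2^2.\label{BS}
\ee
In particular, $\Theta(H,H+\mu p)=\int_0^\mu F$. We claim that, for each fixed $t>0$,
\be
\frac{\Theta(H,H+tEp)}{\sigma^{-d}E^{d/2}}\to\pi c_d\int\big[1-(1-te^{-y^2})_+^{d/2}\big]d^dy,\label{weyl}
\ee
where $c_1=\sqrt2/\pi$ and $c_2=1/2\pi$.

The claim implies the lemma. If the lemma failed along a subsequence, Eqs.~(\ref{F0}) and (\ref{Fb}) would make the limit analytic at all $t>0$. In 1D, however, its derivative diverges as $t$ increases to $1$. In 2D the integral equals $\pi t$ for $t\le1$ and $\pi(1+\ln t)$ for $t\ge1$.

To prove Eq.~(\ref{weyl}), put $\mu=tE$ and split $\mu p=W_{\rm in}+W_{\rm out}$ at the radius $\varrho=\sigma^{-1}\sqrt{\ln\mu}$, so that $W_{\rm out}\le1$. Let $H'=H+W_{\rm out}$ and $H''=H+\mu p$. A subscript $\rm D$ denotes an added Dirichlet wall at $r=\varrho$; this changes the resolvent by a trace-class operator \cite{birman}. By additivity,
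\begin{align}
\Theta(H,H'')={}&\Theta(H,H')+\Theta(H'_{\rm D},H''_{\rm D})\nonumber\\
&+\Theta(H',H'_{\rm D})-\Theta(H'',H''_{\rm D}).\label{split}
\end{align}
We estimate the outer part, the walls and the interior in turn.

(i) Since $\int W_{\rm out}\le C\sigma^{-d}$, Eqs.~(\ref{comp}) and (\ref{BS}) bound the first term by $C\sigma^{-d}E^{d/2-1}$.

(ii) In 1D a wall has rank two, so each wall term is at most $2\pi$. In 2D a wall is the monotone limit of a $\delta$-shell potential of increasing strength. Apply Eqs.~(\ref{comp}) and (\ref{BS}), with $B$ the restriction to the circle. They show that the bounded potential $V_L+W_{\rm out}$ may be dropped at the cost of a constant factor. It remains to treat $-\nabla^2/2+W$, with $W=0$ or $W_{\rm in}$, which is radially symmetric.

For this operator $\xi=0$ when $\epsilon<0$. Let $\epsilon=q^2/2>0$ and $x=q\varrho$. In the channel with angular momentum $m$ the wall has rank one. It contributes $\xi_m\in[0,1]$, where $\pi\xi_m$ is the phase of the radial Green's function on the wall:
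\[
\pi\xi_m=-\arg(M_{\rm in}+M_{\rm out}),\quad M_{\rm out}=-q\,h_m'(x)/h_m(x).
\]
Here $h_m$ is the Hankel function of the first kind, and $M_{\rm in}$ is the logarithmic derivative of the regular interior solution. For $|m|>x$ the whole interior is classically forbidden, so $M_{\rm in}>0$.

Nicholson's formula shows that $|h_m(x)|$ increases with $|m|$, and that $x|h_m(x)|^2$ decreases in $x$ to $2/\pi$ when $|m|\ge1$ \cite{watson}. Thus $\re M_{\rm out}\ge1/2\varrho$, while the Wronskian gives $|\im M_{\rm out}|=2/(\pi\varrho|h_m|^2)$. For $|m|\ge2x+1$ it follows that $\pi\xi_m\le4/(\pi|h_m|^2)$. In this range the recurrence $h_{m+1}=(2m/x)h_m-h_{m-1}$ gives $|h_{|m|+1}|\ge3|h_{|m|}|$. Summing over all channels yields $\xi\le C(1+x)$. Each wall term is therefore $O(1+\varrho\sqrt E)=o(\sigma^{-2}E)$.

(iii) For the pair $H'_{\rm D},H''_{\rm D}$, the function $\xi$ is the difference of two Dirichlet counting functions in the ball $r<\varrho$. Their potentials are $V_L+W$, with $W=0$ and $W=\mu p$. Put $\mathcal E=E+|\epsilon|$ and apply Dirichlet--Neumann bracketing with cubes of side $\ell=\mathcal E^{-1/4}$.

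On each cube the potential differs from the value of $W$ at its centre by $O(\mathcal E^{3/4})$. A cube with constant potential $W_0$ has $c_d\ell^d(\epsilon-W_0)_+^{d/2}+O(1+(\ell\sqrt{\mathcal E})^{d-1})$ levels below $\epsilon$. The cubes that meet the boundary have total volume $O(\varrho^{d-1}\ell)$. Each counting function is thus equal to
\[
c_d\int_{r<\varrho}(\epsilon-W)_+^{d/2}\,d\vec r+O(\varrho^d\mathcal E^{3d/8}).
\]
After integration against $\mathcal L$, the error is $O(\varrho^dE^{3d/8})=o(\sigma^{-d}E^{d/2})$. In the main term put $\vec r=\vec y/\sigma$ and $\epsilon=E\epsilon'$. The difference of the two $\vec y$-integrands is bounded by $(te^{-y^2})^{d/2}$, and $\mathcal L\,d\epsilon$ converges to $\pi\delta(\epsilon'-1)\,d\epsilon'$. This proves Eq.~(\ref{weyl}). $\square$

Now define $E_*(\sigma)$ as the supremum of the energies at which, for some position of the spot, the sector $0<\arg\mu<\theta$ contains no pump eigenvalue. Equation~(\ref{nec}) gives $E_*\ge E_c$. Lemma 6 shows that $E_*$ is finite, and Lemmas 5 and 6 together show that $E_*\to E_c$ as $\sigma\to0$. Lemma 3 and the discreteness of the exceptional energies then prove (B).

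{\em Localization length in 1D. --} Let $a$ be the lattice period. Since $z$ is not real, the equation $(H-z)\psi=0$ has Floquet solutions $\psi_\pm=e^{\pm ikx}u_\pm(x)$ with periodic $u_\pm$ and $\kappa=\im k>0$. They have no zeros, because a zero would make $z$ an eigenvalue of a self-adjoint problem on a half-line.

For any localized state, the additional potential $g\rho+\mu p/(1+\rho)$ in Eq.~(\ref{nl}) is integrable. In the Floquet basis, Eq.~(\ref{nl}) is therefore a first-order system with matrix ${\rm diag}(ik,-ik)$ plus an integrable term. By Levinson's theorem \cite{cl}, such a system has a basis of solutions asymptotic to the two unperturbed ones. Square integrability selects
\[
\psi=C_\pm e^{\pm ikx}[u_\pm(x)+o(1)],\qquad x\to\pm\infty,
\]
with $C_\pm\neq0$, and the corresponding formula holds for $\psi'$. The density thus decays as $e^{-2\kappa|x|}$.

The function $\im k(z)$ is positive and harmonic in the upper half-plane \cite{jm}. It is continuous up to the real axis and grows at most as $|z|^{1/2}$. Poisson's formula therefore gives
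\be
\kappa(E)=\frac{\gamma_c}{2\pi}\int\frac{\kappa_0(\epsilon)\,d\epsilon}{(\epsilon-E)^2+\gamma_c^2/4}.\label{kappa}
\ee
Here $\kappa_0(\epsilon)$ is the decay rate in the lossless lattice, which vanishes in the bands. This completes the proof of (C).

At a given energy, $\kappa$ is independent of the pump and of the interactions. As $\gamma_c\to0$, it tends to $\kappa_0(E)$ in a gap. Inside a band, expanding $k(E+i\eta)$ gives $\kappa\simeq\gamma_c/2|v_g|$, where $v_g$ is the group velocity.

The same asymptotics fixes the flow velocity $v=\im(\psi'/\psi)$. The Floquet wave obeys $(\im\bar\psi_+\psi_+')'=-\gamma_c|\psi_+|^2$, so as $x\to+\infty$
\be
v(x)=\frac{\gamma_c\int_x^{x+a}|\psi_+|^2}{(1-e^{-2\kappa a})\,|\psi_+(x)|^2}+o(1).\label{v}
\ee
The self-induced potential $v^2/2$ of Ref.~\cite{source} is thus asymptotically periodic, and its limit is determined by $V_L$, $E$ and $\gamma_c$ alone. It has sharp peaks where the Floquet wave nearly vanishes.

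{\em Narrow excitation. --} To finish the proof of (A), we must show that no energy is exceptional for all spots. Fix $E>E_c$. In 2D the position of the spot is arbitrary.

In 1D we choose it as follows. The Green's function of $H$ at $z$ satisfies
\[
\frac1{G(x,x)}=\frac12\Big(\frac{\psi_-'}{\psi_-}-\frac{\psi_+'}{\psi_+}\Big).
\]
The average of this expression over a period is $-ik$, whose real part $\kappa$ is positive. We can therefore centre the spot at a point $x_0$ with $\re G(x_0,x_0)>0$.

{\bf Lemma 7.} {\em For this position and all large $\sigma$, no pump eigenvalue has $\arg\mu\le\theta$.}

{\em Proof.} Otherwise there are normalized solutions of Eq.~(\ref{lin}) with $\arg\mu\le\theta$ and $\sigma\to\infty$. Lemma 1 gives $b\to0$. Hence $e^{2\delta r}W\to0$ uniformly outside every neighbourhood of the centre. By Eqs.~(\ref{h1}) and (\ref{agmon}), a subsequence converges weakly in $H^1$ and strongly in $L^2$ to some $\psi\neq0$.

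The distribution $(H-z)\psi$ belongs to $H^{-1}$ and is supported at the centre. In 2D it must vanish, which is impossible for non-real $z$. In 1D it equals $c\,\delta_{x_0}$ with $c\neq0$, and then
\[
\re\langle\psi,(H-z)\psi\rangle=|c|^2\re G(x_0,x_0)>0 .
\]
Along the sequence, the same quadratic form equals $-\re\mu\int p\rho\le0$. This contradicts its weak lower semicontinuity. $\square$

Large values of $\sigma$ are thus not exceptional, and Lemma 2 shows that the exceptional values are discrete. We can choose a non-exceptional $\sigma$ so small that $E_*(\sigma)<E$. Lemma 3 then provides a localized state of energy exactly $E$, which completes the proof of the Theorem.

{\em Conclusions. --} We have shown that the localized steady states of a non-resonantly pumped polariton condensate in a 1D or 2D lattice occupy precisely the energies above $E_0+g_R\gamma_c/R$. The coexistence of band and gap states, found numerically in Ref.~\cite{source}, therefore extends to every bounded periodic potential and to every energy above this edge. The lattice enters the allowed range only through $E_0$. In 1D, its full band structure reappears in the localization length, Eq.~(\ref{kappa}).

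The lower edge can exclude entire bands. The material constants quoted in Ref.~\cite{source} give $E_c-E_0\approx1.8$ in units of $\hbar\gamma_c$. The first band of a 1D lattice has width at most $\pi^2/2a^2$, as the periodic ground state multiplied by $e^{ikx}$ shows when used as a trial function. For the period $a=\pi/1.5$ used there, this width is at most $1.125$. Within the model, no pump can then create a localized state with energy in the first band.

These results concern existence and spatial structure. They do not establish dynamical stability or decide which state forms when several coexist, and they give no explicit value of $E_*(\sigma)$ for a given narrow spot. These questions remain open.

\begin{thebibliography}{99}
\bibitem{eiermann} B. Eiermann {\em et al.}, Phys. Rev. Lett. {\bf 92}, 230401 (2004).
\bibitem{kasprzak} J. Kasprzak {\em et al.}, Nature {\bf 443}, 409 (2006).
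\bibitem{lai} C. W. Lai {\em et al.}, Nature {\bf 450}, 529 (2007).
\bibitem{tanese} D. Tanese {\em et al.}, Nat. Commun. {\bf 4}, 1749 (2013).
\bibitem{cerda} E. A. Cerda-M\'endez {\em et al.}, Phys. Rev. Lett. {\bf 111}, 146401 (2013).
\bibitem{wcc} M. Wouters, I. Carusotto, and C. Ciuti, Phys. Rev. B {\bf 77}, 115340 (2008).
\bibitem{untrapped} E. A. Ostrovskaya {\em et al.}, Phys. Rev. A {\bf 86}, 013636 (2012).
\bibitem{source} E. A. Ostrovskaya, J. Abdullaev, M. D. Fraser, A. S. Desyatnikov, and Yu. S. Kivshar, Phys. Rev. Lett. {\bf 110}, 170407 (2013); arXiv:1302.1724.
\bibitem{teklu} B. Teklu, D. Solnyshkov, and G. Malpuech, arXiv:1509.08704.
\bibitem{ge} L. Ge, A. Nersisyan, B. Oztop, and H. E. T\"ureci, arXiv:1311.4847.
\bibitem{him} H. Hajaiej, S. Ibrahim, and N. Masmoudi, arXiv:1905.07660.
\bibitem{antonelli} P. Antonelli, P. Markowich, R. Obermeyer, J. Sierra, and C. Sparber, arXiv:1810.05928.
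\bibitem{salt} L. Ge, Y. D. Chong, and A. D. Stone, Phys. Rev. A {\bf 82}, 063824 (2010).
\bibitem{ize} J. Ize and A. Vignoli, {\em Equivariant Degree Theory} (de Gruyter, Berlin, 2003).
\bibitem{sjostrand} J. Sj\"ostrand, {\em A trace formula for resonances and application to semi-classical Schr\"odinger operators}, S\'eminaire \'Equations aux D\'eriv\'ees Partielles, \'Ecole Polytechnique (1996--1997), Expos\'e 2.
\bibitem{dimassi} M. Dimassi and M. Mnif, C. R. Acad. Sci. Paris, Ser. I {\bf 335}, 1013 (2002); H. Baklouti and M. Mnif, Electron. J. Differential Equations {\bf 2006}, No. 60.
\bibitem{wc} M. Wouters and I. Carusotto, Phys. Rev. Lett. {\bf 99}, 140402 (2007).
\bibitem{ct} J. M. Combes and L. Thomas, Commun. Math. Phys. {\bf 34}, 251 (1973).
\bibitem{yafaev} D. R. Yafaev, {\em Mathematical Scattering Theory: General Theory} (AMS, Providence, 1992), Chap. 8.
\bibitem{bs} M. Sh. Birman and M. Z. Solomyak, J. Sov. Math. {\bf 3}, 408 (1975).
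\bibitem{birman} M. Sh. Birman, Vestnik Leningrad. Univ. {\bf 17}, No. 1, 22 (1962).
\bibitem{watson} G. N. Watson, {\em A Treatise on the Theory of Bessel Functions}, 2nd ed. (Cambridge University Press, 1944), Secs. 13.73 and 13.74.
\bibitem{cl} E. A. Coddington and N. Levinson, {\em Theory of Ordinary Differential Equations} (McGraw-Hill, New York, 1955), Chap. 3.
\bibitem{jm} R. Johnson and J. Moser, Commun. Math. Phys. {\bf 84}, 403 (1982).
\end{thebibliography}

\end{document}
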